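\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Opt}{Opt}

\begin{document}

\title{Cumulant coordinates for hereditary models and a Moore bound for tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of models for binary random variables that are closed under marginalization and tilting. If one member of such a family satisfies a nontrivial polynomial equation, then every distribution of $n$ variables in the family is determined by the first $\exp(O(\log^4 n))$ cumulants of one explicit scalar statistic. Otherwise $2^n-1$ coordinates are needed. In algebraic terms, we construct quasi-polynomial hitting sets, over any field, for every class of $2\times\cdots\times2$ tensors whose contractions to some fixed number of factors are not dense. No parametrization of the class is assumed. The main step is an analogue, for the supports of such tensors, of the Moore bound on the girth of a graph. The results cover hidden tree models, secant varieties, determinantal models, their bounded mixtures and all their limits.
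\end{abstract}
\maketitle

\section{Introduction}

Structure in a statistical model tends to show up as redundancy among its cumulants. Under independence all mixed cumulants vanish. On a binary hidden tree model the tree cumulants of \cite{ZS} have a monomial form. The $L$-cumulants of \cite{Z} place this in a general scheme, and related coordinates simplify secant and tangential varieties \cite{SZ,MOZ}. In each case the coordinates are tailored to the model, and the redundancy is read off from a parametrization. We ask how little one needs to know about a model to be sure that a short, explicit list of cumulants describes it. Two closure properties and a single equation turn out to be enough.

Let $X=(X_1,\ldots,X_n)$ take values in $\{0,1\}^n$ and have distribution $P=[p(x)]$. We identify subsets of $[n]=\{1,\ldots,n\}$ with their indicator vectors, and $P$ with its generating polynomial
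$$F_P(t)\quad=\quad\sum_x p(x)\,t^x,\qquad t^x=t_1^{x_1}\cdots t_n^{x_n}.$$
A \emph{tilt} of $P$ is a distribution proportional to $p(x)a^x$ for some $a\in\R_{>0}^n$. Consider a family of models $(\cM_n)$, where $\cM_n$ is a set of distributions on $\{0,1\}^n$. We call it \emph{hereditary} if all tilts and all marginal distributions of its members belong to the family. We call it \emph{proper} if, for some $s$, there is a polynomial that vanishes on $\cM_s$ but not on the whole probability simplex.

\begin{thm}\label{th:stat}
Let $(\cM_n)$ be a proper hereditary family. For every $n\geq2$ there are explicit independent integer random variables $\xi_1,\ldots,\xi_n$, taken independent of $X$, such that the first $\exp(O(\log^4n))$ cumulants of
$$Y\quad=\quad\xi_1X_1+\cdots+\xi_nX_n$$
determine the distribution of $X$ within $\cM_n$, and within its Zariski closure. The $\xi_i$ depend only on $n$ and $s$, and the implied constant only on $s$.
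\end{thm}

If a semialgebraic family is not proper, then each $\cM_n$ has an interior point, and no fewer than $2^n-1$ polynomial functions can separate its members. So the theorem gives a dichotomy.

The underlying statement is algebraic. Let $\K$ be a field and let $F\in\K[t_1,\ldots,t_n]$ be multilinear, that is, a $2\times\cdots\times2$ tensor. For $S\subseteq[n]$ write
$$F\quad=\quad\sum_{I\subseteq S}F_{S,I}\,t^I,\qquad F_{S,I}\in\K[t_i:\,i\notin S].$$
A \emph{minor} of $F$ on $S$ is obtained by giving values to the variables outside $S$. Let $\td_F(S)$ be the transcendence degree over $\K$ of the $2^{|S|}$ polynomials $F_{S,I}$. Over an algebraically closed field this is the dimension of the set of minors on $S$.

\begin{defn}
Let $m\geq1$. The polynomial $F$ is \emph{$m$-degenerate} if $\td_F(S)<2^{m+1}$ for every $S$ of size $m+1$.
\end{defn}

For example, the minors of a product distribution on two variables satisfy $p_{00}p_{11}=p_{01}p_{10}$, so product distributions are $1$-degenerate.

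\begin{thm}\label{th:hit}
Fix $m$. For $n\geq2$ put $k=\lfloor\log_2n\rfloor+1$. One can compute, in time polynomial in $n$, positive integers $w_1,\ldots,w_n\leq\exp(O_m(\log^3n))$ such that
$$F\big(z_1^{w_1}+\cdots+z_k^{w_1},\ \ldots,\ z_1^{w_n}+\cdots+z_k^{w_n}\big)\quad\neq\quad0$$
for every nonzero $m$-degenerate $F$ over every field. In particular, over any large enough field there is an explicit set of $\exp(O_m(\log^4n))$ points on which no such $F$ vanishes identically.
\end{thm}

A set of this kind is called a \emph{hitting set}. That few \emph{generic} linear measurements separate the points of a variety follows from a dimension count \cite{BGMV,GGU}. The difficulty is to name the measurements in advance. This has been done one class at a time: for tensors of small rank \cite{FS}, read-once oblivious branching programs \cite{AGKS}, multilinear bounded-read formulas \cite{AMV}, determinants with rank-one coefficients \cite{FGT,GT}, and the Tutte matrix of a graph \cite{ST}. For these classes the cited bounds are better than ours, and each proof uses the way in which the polynomials are computed. Theorem~\ref{th:hit} assumes no such description. It applies, for instance, to all multilinear factors of symbolic determinants with coefficients of bounded rank, for which we know of no published quasi-polynomial bound.

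The main step concerns supports. If the support of an $m$-degenerate tensor has $N\geq2$ elements, minimum Hamming distance $\delta$ and diameter $\Delta$, we prove that
\begin{equation}\label{eq:moore}
\log N\quad=\quad O_m\Big(\frac{\Delta}{\delta}\log^2n\Big).
\end{equation}
Thus a support of positive rate contains two words at distance $O(\log^2n)$. This resembles the Moore bound for graphs \cite{AHL}, and the theorem of Nelson and van Zwam on asymptotically good linear codes in minor-closed classes \cite{NZ}. Here no linear structure is available.

Several ideas come from earlier work. The quantity $\td_F(S)$ is Kalorkoti's measure for formula size \cite{Ka}. Closure under contraction is central to the work of Draisma and Kuttler \cite{DK}. Using weights to destroy short differences is the method of \cite{FGT,GT,GTV,ST}, and looking for terms of low degree after a shift goes back to \cite{SV,ASS}. Our main new ingredients are the cubes of Section~\ref{sec:cubes} and the descent of Section~\ref{sec:moore}.

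Section~\ref{sec:comb} collects combinatorial tools. In Section~\ref{sec:deg} we study degenerate tensors and deduce the two theorems above from the Moore bound. That bound is proved in Sections~\ref{sec:cubes} and~\ref{sec:moore}. Section~\ref{sec:models} treats tree models and determinantal models.

\section{Basic combinatorics}\label{sec:comb}

A \emph{code} is a set $\cC\subseteq\{0,1\}^n$, and its elements are \emph{words}. We write $d(A,B)=|A\sd B|$, and $c(A)=\sum_{i\in A}c_i$ for $c\in\R^n$. We use two classical results.

\begin{lem}[Sauer and Shelah \cite{Sa,Sh}]\label{lem:ss}
If a code $\cK\subseteq\{0,1\}^n$ has at least $(n+1)^V$ words, then there is a set $U$ of size $V$ such that every subset of $U$ has the form $A\cap U$ with $A\in\cK$.
\end{lem}

\begin{lem}[Erd\H{o}s \cite{E}]\label{lem:erdos}
For all $r$ and $c$ there is $R$ with the following property. If $U_1,\ldots,U_r$ have size $R$ and $U_1\times\cdots\times U_r$ is coloured with $c$ colours, then there are two-element sets $B_i\subseteq U_i$ whose product has only one colour.
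\end{lem}

The \emph{degree} of a function on $\{0,1\}^q$ is the degree of the multilinear polynomial that represents it. Let $x^l$ be $x$ with its $l$-th entry changed. The next argument is that of Nisan and Szegedy \cite{NS}.

\begin{lem}\label{lem:markov}
Let $f:\{0,1\}^q\to\R$ have degree at most $m$ and values in an interval of length $b$. Then $\sum_l\max\{f(x^l)-f(x),0\}\leq m^2b$ for every $x$. In particular, if $f$ has values in $\{0,1\}$, then $f(x^l)\neq f(x)$ for at most $m^2$ indices $l$.
\end{lem}
\begin{proof}
Change each entry $l$ of $x$ with $f(x^l)>f(x)$ independently with probability $\varepsilon$. The expected value of $f$ is a polynomial in $\varepsilon$ of degree at most $m$, and its derivative at $0$ is the sum in question. By Markov's inequality for polynomials on $[0,1]$, this derivative is at most $m^2b$. For the last claim apply this to $f$ or to $1-f$.
\end{proof}

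We also need the following standard weights. Given $n\geq2$ and an integer $L\geq1$, take a prime $p$ with $n<p\leq2n$ and put
\begin{equation}\label{eq:w}
w_i\ =\ \sum_{a=0}^{L-1}(np)^{L-1-a}\,(i^a\bmod p),\qquad M\ =\ (np)^L.
\end{equation}

\begin{lem}\label{lem:w}
We have $w([n])<M$. If $|A|<|B|$ then $w(A)<w(B)$. If $A\neq B$ and $w(A)=w(B)$ then $d(A,B)>L$.
\end{lem}
\begin{proof}
The digits of $w(A)$ in base $np$ are the sums $\sum_{i\in A}(i^a\bmod p)$, and the leading one is $|A|$. This gives the first two claims. If $w(A)=w(B)$, then $\sum_{i\in A\sd B}\pm i^a\equiv0\pmod p$ for all $a<L$, with signs independent of $a$. Any $L$ or fewer columns of this Vandermonde system are independent.
\end{proof}

\section{Degenerate tensors}\label{sec:deg}

\subsection{Basic facts}
The numbers $\td_F(S)$ do not change under field extensions or under substitutions $t_i\mapsto c_it_i+a_i$ with $c_i\neq0$. We first show that one equation on every set of size $m+1$ forces polynomial growth on all larger sets. The proof is the leading derivative argument of differential algebra.

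\begin{lem}\label{lem:growth}
If $F$ is $m$-degenerate, then $\td_F(S)\leq(|S|+1)^m$ for all $S$.
\end{lem}
\begin{proof}
Let $\K_S=\K(t_i:i\in S)$, and for $I\subseteq S$ let $f_I=(\prod_{i\in I}\partial_i)F$. The $f_I$ are obtained from the $F_{S,I}$ by a unitriangular transformation over $\K_S$. Hence their transcendence degree over $\K_S$ is $\td_F(S)$. Order the subsets of $S$ by $\sum_{i\in I}2^i$, and call $I$ \emph{free} if $f_I$ is transcendental over $\K_S(f_J:J<I)$. There are $\td_F(S)$ free sets.

Suppose that $I$ is not free and $j\in S\setminus I$. Put $\Lambda=\K_S(f_J:J<I\cup\{j\})$. For a new indeterminate $\varepsilon$, the substitution $t_j\mapsto t_j+\varepsilon$ fixes $f_J$ if $j\in J$, and sends it to $f_J+\varepsilon f_{J\cup\{j\}}$ otherwise. It therefore maps $\K_S(f_J:J<I)$ into $\Lambda(\varepsilon)$. Hence $f_I+\varepsilon f_{I\cup\{j\}}$ is algebraic over $\Lambda(\varepsilon)$. Since $f_I\in\Lambda$ and $\varepsilon$ is transcendental over $\K(t)$, the element $f_{I\cup\{j\}}$ is algebraic over $\Lambda$. So $I\cup\{j\}$ is not free.

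Thus subsets of free sets are free. If a set $T$ of size $m+1$ were free, the $f_I$ with $I\subseteq T$ would be algebraically independent over $\K_T$, giving $\td_F(T)=2^{m+1}$. So all free sets have at most $m$ elements, and there are at most $(|S|+1)^m$ of them.
\end{proof}

\begin{rem}\label{rem:sum}
Clearly $\td_{F+G}(S)\leq\td_F(S)+\td_G(S)$. So a linear combination of $r$ polynomials that are $m$-degenerate is $m'$-degenerate whenever $2^{m'+1}>r(m'+2)^m$.
\end{rem}

Call $c\in\R^n$ \emph{generic} if distinct subsets $A$ have distinct costs $c(A)$. For such $c$, let $\Opt(\cC,S,c)$ consist of the words of $\cC$ that are cheapest among all words of $\cC$ with the same intersection with $S$.

\begin{defn}
A code $\cC$ is \emph{$m$-tame} if, for every $S$ and every generic $c$, the set $\Opt(\cC,S,c)$ spans a subspace of $\R^n$ of dimension at most $2(|S|+1)^m$.
\end{defn}

The \emph{support} of $F$ is the set of exponents of its terms.

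\begin{lem}\label{lem:tame}
The support of an $m$-degenerate polynomial is $m$-tame. If $\cC$ is $m$-tame and $w\in\R^n$, then the set $\cC'$ of words of $\cC$ that minimize $w$ is $m$-tame.
\end{lem}
\begin{proof}
For the support of $F$, the optimal words are the sets $I\cup\alpha_I$, where $t^{\alpha_I}$ is the cheapest monomial of a nonzero $F_{S,I}$. Suppose that some of the $\alpha_I$ are linearly independent. Then distinct monomials in the corresponding $F_{S,I}$ have distinct cheapest terms, so these $F_{S,I}$ are algebraically independent. Hence the optimal words span at most $\td_F(S)+|S|$ dimensions, and Lemma~\ref{lem:growth} applies. For the second claim, $\Opt(\cC',S,c)\subseteq\Opt(\cC,S,c+\gamma w)$ for all large $\gamma$.
\end{proof}

The following result contains \eqref{eq:moore}. It is proved in Section~\ref{sec:moore}.

\begin{thm}[Moore bound]\label{th:moore}
For every $m$ there is $C_m$ such that, for $n\geq2$, every $m$-tame code $\cC\subseteq\{0,1\}^n$ with at least two words, minimum distance $\delta$ and diameter $\Delta$ satisfies
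$$\log_2|\cC|\quad\leq\quad C_m\,\frac{\Delta}{\delta}\,\log^2n.$$
\end{thm}

\subsection{Explicit coordinates}
Let $\ord_aF$ be the least degree of a term of $F(t+a)$. The next fact is well known.

\begin{lem}\label{lem:sparse}
If a nonzero multilinear $G$ has $N$ terms, then $\ord_{(1,\ldots,1)}G\leq\log_2N$.
\end{lem}
\begin{proof}
We use induction on $n$. Write $G=G_0+t_nG_1$, and let $\mu$ be its order at $(1,\ldots,1)$. If one of $G_0,G_1$ is zero, the other has order $\mu$ and $N$ terms. Otherwise the identity $G=(G_0+G_1)+(t_n-1)G_1$ shows that both have order at least $\mu-1$. Then each has at least $2^{\mu-1}$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hit}]
Take the weights \eqref{eq:w} with $L=\lceil4C_m\log^2n\rceil$, and write $z^w=(z^{w_1},\ldots,z^{w_n})$. We claim that for every nonzero $m$-degenerate $F$, working over $\K(z)$,
\begin{equation}\label{eq:half}
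\ord_{z^w}F\quad\leq\quad\tfrac12\ord_0F.
\end{equation}

Put $\mu=\ord_0F$. Let $G$ be the sum of the terms of $F$ of least weight, and let $\omega$ be that weight. By Lemma~\ref{lem:w} all terms of $G$ have degree $\mu$, and any two are at distance more than $L$. So the support of $G$ has diameter at most $2\mu$, and by Lemma~\ref{lem:tame} it is $m$-tame. By Theorem~\ref{th:moore}, $G$ has at most $2^{\mu/2}$ terms. By Lemma~\ref{lem:sparse}, its order at $(1,\ldots,1)$ is at most $\mu/2$. Finally,
$$z^{-\omega}F\big(z^{w_1}(1+t_1),\ldots,z^{w_n}(1+t_n)\big)\ \equiv\ G(1+t_1,\ldots,1+t_n)\pmod z.$$
So the left-hand side has a term of degree at most $\mu/2$ in $t$, which proves \eqref{eq:half}.

The polynomial $F(t+z_1^w)$ is again $m$-degenerate over $\K(z_1)$, so we can repeat with a new variable. After $k$ rounds the order at $z_1^w+\cdots+z_k^w$ is at most $n/2^k<1$. This is the first assertion.

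The resulting polynomial has degree less than $M$ in each $z_j$. It therefore stays nonzero under $z_j=z^{M^{j-1}}$. Thus
\begin{equation}\label{eq:curve}
F(f_1(z),\ldots,f_n(z))\neq0,\qquad\mbox{where}\quad f_i(z)=\sum_{j=1}^kz^{w_iM^{j-1}}.
\end{equation}
The degree in $z$ is less than $M^k=\exp(O_m(\log^4n))$, so any $M^k$ values of $z$ give a hitting set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stat}]
If $\cM_1$ satisfies a nontrivial equation then so does $\cM_2$, so we may assume $s\geq2$. Homogenizing with $\sum_xp(x)$ gives a nonzero form $Q$ that vanishes on $\cM_s$.

Let $P\in\cM_n$ and $|S|=s$. A minor of $F_P$ on $S$ at positive values is, up to a scalar, a marginal of a tilt of $P$. So $Q$ vanishes on it. Hence $Q$ is an algebraic relation among the polynomials $(F_P)_{S,I}$. This is a closed condition on $P$, so $F_P$ is $(s-1)$-degenerate on the whole Zariski closure of $\cM_n$. By Remark~\ref{rem:sum}, all differences $F_P-F_{P'}$ are $m$-degenerate for some $m=m(s)$.

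Take $w$, $M$ and $k$ as in the previous proof, for this $m$. Let $\xi_i$ be uniform on $\{w_i,w_iM,\ldots,w_iM^{k-1}\}$. Then
$$\E\,z^Y\quad=\quad F_P\big(f_1(z)/k,\ldots,f_n(z)/k\big).$$
Applying \eqref{eq:curve} to $(F_P-F_{P'})(t/k)$ shows that distinct $P$ and $P'$ give distinct laws of $Y$. Since $Y$ has values in $\{0,\ldots,M^k-1\}$, its law is determined by its first $M^k-1$ moments, and hence by as many cumulants. The same algebra applies to complex points of the closure with $\sum_xp(x)=1$.
\end{proof}

The last step uses only the triangular relation between moments and cumulants. So free or Boolean cumulants of $Y$ serve equally well.

\section{Cubes in tame codes}\label{sec:cubes}

Tameness enters the proof of Theorem~\ref{th:moore} only through the following statement.

\begin{prop}\label{prop:cube}
For all $m\geq1$ and $q>m$ there is $V$ with the following property. Let $\cC\subseteq\{0,1\}^n$ be $m$-tame, and suppose that the intersection $\cK$ of $\cC$ with a closed half-space has at least $(n+1)^V$ words. Then there is an injective map $x\mapsto Z_x$ from $\{0,1\}^q$ to $\cK$, each of whose $n$ coordinates has degree at most $m$.
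\end{prop}
\begin{proof}
Choose $g$ so large that $\rho=2(qg+1)^m$ satisfies $\binom q{m+1}\rho<g^{m+1}$. Let $R$ be given by Lemma~\ref{lem:erdos} for $qg$ factors and $2^{2^{g^q}}$ colours, and put $V=qgR$.

After a small perturbation there is a generic $c$ for which every word of $\cK$ is cheaper than every word of $\cC\setminus\cK$. Take $U$ as in Lemma~\ref{lem:ss}. For $Q\subseteq U$ let $A_Q$ be the cheapest word of $\cC$ that meets $U$ in $Q$. It lies in $\cK$.

Split $U$ into parts $U_{l,a}$ of size $R$, with $l\in[q]$ and $a\in[g]$. For a choice $\sigma$ of one element $\sigma_{l,a}$ in each part, and for $\alpha\in[g]^q$, put
$$A^\sigma_\alpha\quad=\quad A_{\{\sigma_{1,\alpha_1},\ldots,\sigma_{q,\alpha_q}\}}.$$
Let $S$ be the set of the $qg$ chosen elements. If we add a large number to the costs of all elements of $U\setminus S$, then every $A^\sigma_\alpha$ becomes optimal for its intersection with $S$. So for fixed $\sigma$ these words span at most $\rho$ dimensions.

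Colour $\sigma$ by the set of columns of the zero-one matrix with rows $A^\sigma_\alpha$. This set is a subset of $\{0,1\}^{[g]^q}$, and it determines all linear relations among the rows. By Lemma~\ref{lem:erdos} there are two-element sets $B_{l,a}\subseteq U_{l,a}$ such that the relations are the same for all $\sigma\in\prod B_{l,a}$. From now on we consider only these $\sigma$.

For $T\subseteq[q]$ of size $m+1$, a \emph{$T$-slice} is the set of all $\alpha$ with prescribed entries outside $T$. Call $\alpha$ \emph{bad for $T$} if its row is not in the span of the other rows of its $T$-slice. Each slice contains at most $\rho$ bad points. So the number of points that are bad for some $T$ is at most $\binom q{m+1}g^{q-m-1}\rho<g^q$. Fix a point $\beta$ that is bad for no $T$. Label the two elements of each $B_{l,\beta_l}$ by $0$ and $1$. For $x\in\{0,1\}^q$ let $Z_x=A_Q$, where $Q$ consists of the elements labelled $x_1,\ldots,x_q$. These words are distinct, because their intersections with $U$ are distinct.

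For every $T$ there is a relation $\sum_\alpha\lambda_\alpha A^\sigma_\alpha=0$, supported on the $T$-slice of $\beta$, with $\lambda_\beta=1$. It holds identically in the two-valued variables $\sigma_{l,a}$. Apply to it the difference operators in the variables $\sigma_{l,\beta_l}$ with $l\in T$. A point $\alpha\neq\beta$ of the slice has $\alpha_l\neq\beta_l$ for some $l\in T$. Its term does not involve $\sigma_{l,\beta_l}$, and so it disappears. What remains says that the mixed difference of $x\mapsto Z_x$ in the directions $T$ is zero. As this holds for all $T$ of size $m+1$, the map has degree at most $m$.
\end{proof}

\section{The Moore bound}\label{sec:moore}

Throughout this section $\cC$ is as in Theorem~\ref{th:moore} and $N=|\cC|$. Put $q=136m^2$, take $V$ from Proposition~\ref{prop:cube}, and set
$$K=(n+1)^V,\qquad\eta=n^{-2}.$$
Implied constants depend only on $m$.

The idea is to send a random word through a Gaussian channel at the threshold of list decoding. Many other words are then almost as likely as the word sent. We show that this remains true, with only a polynomial loss in probability, when a penalty for distance from the word sent is doubled. After $O(\log n)$ doublings the penalty is incompatible with a large minimum distance.

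\subsection{Random costs}
We consider pairs $(A,y)\in\cC\times\R^n$ and regard $y(A\sd B)$ as the cost of moving from $A$ to $B$. For a number $h$ we write $y+h$ for $y+(h,\ldots,h)$. Let $\varphi_\theta$ be the density of a vector of independent $N(\theta,1)$ variables. Under the measure $\P_\theta$ the word $A$ is uniform in $\cC$, and $y$ is independent of $A$ with density $\varphi_\theta$. Define
\begin{align*}
\nu(A,y,u)&=\#\{B\in\cC:\ y(A\sd B)\leq u\},\\
\cE(h,u)&=\{(A,y):\ \nu(A,y,0)<K\ \mbox{ and }\ \nu(A,y+h,u)\geq K\}.
\end{align*}
The count $\nu$ is nondecreasing in $u$ and nonincreasing in each $y_i$.

To \emph{recentre} $(A,y)$ at $Z\in\cC$ is to replace it by $(Z,y^*)$, where $y^*$ is $y$ with the signs changed on $A\sd Z$. Then
\begin{equation}\label{eq:rec}
y^*(Z\sd B)=y(A\sd B)-y(A\sd Z),\qquad\varphi_\theta(y^*)=e^{-2\theta\,y(A\sd Z)}\varphi_\theta(y).
\end{equation}
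We use two observations.
\begin{itemize}
\item[(R1)] A given $(Z,y^*)$ arises by recentring from fewer than $K$ pairs with $\nu(A,y,0)<K$. Indeed, by \eqref{eq:rec} each such $A$ has fewer than $K$ words $B$ with $y^*(Z\sd B)\leq y^*(Z\sd A)$. Apply this to the $A$ for which the right-hand side is largest.
\item[(R2)] Suppose that a map $(A,y)\mapsto(Z,y')$ sends $\cA$ into $\cA'$, is at most $r$-to-one, and acts on $y$ by an isometry on each of finitely many measurable pieces. If always $\varphi_{\theta'}(y')\geq\gamma\varphi_\theta(y)$, then $\P_\theta(\cA)\leq(r/\gamma)\P_{\theta'}(\cA')$.
\end{itemize}
All choices below are made by a fixed rule from finitely many linear inequalities in $y$, so the pieces are measurable.

\begin{lem}\label{lem:start}
Let $\theta>0$ and $\log N\geq4\theta^2\Delta+\log K+4$. Then there is $\kappa\in[\theta,3n]$ such that $\P_\kappa(\cE(\eta,2/n))\geq1/(8n^3)$.
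\end{lem}
\begin{proof}
Fix $Z\in\cC$ and put $x=\theta\Delta+2\sqrt\Delta$. By Chebyshev's inequality, $\P_\theta(y(A\sd Z)>x)\leq1/4$. Recentre the other pairs at $Z$. Their images lie in $\{Z\}\times\R^n$, which has measure $1/N$. Since $2\theta x\leq4\theta^2\Delta+2$, (R1) and (R2) give
$$\P_\theta\big(\nu(A,y,0)<K\big)\ \leq\ \frac14+\frac KNe^{2\theta x}\ \leq\ \frac14+e^{-2}\ <\ \frac12.$$

Let $g$ be a standard normal vector. Then $\max_i|g_i|<2n$ with probability at least $7/8$. So with probability at least $3/8$ both this and $\nu(A,g+\theta,0)\geq K$ hold. In that case let $\kappa$ be the least element of $\{\theta+\eta,\theta+2\eta,\ldots\}$ with $\nu(A,g+\kappa,0)<K$. All costs are positive once $\kappa\geq2n$. Hence $\kappa\leq2n+\eta$, and $\kappa$ takes at most $3n^3$ values. By minimality,
$$\nu(A,g+\kappa+\eta,2\eta n)\ \geq\ \nu(A,g+\kappa-\eta,0)\ \geq\ K.$$
So $(A,g+\kappa)\in\cE(\eta,2/n)$, and we take the most likely value of $\kappa$.
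\end{proof}

\subsection{Doubling the penalty}
Fix $\kappa\in(0,3n]$ and put
$$\Phi\ =\ \kappa^2\delta/16,\qquad W(\theta,h,u)\ =\ e^{-4\kappa u}\,\P_\theta(\cE(h,u)).$$

\begin{prop}\label{prop:descent}
There is $C=C(m)$ with the following property. Suppose that $\Phi\geq C\log n$, $\kappa\leq\theta\leq2\kappa$, $h\geq\eta$, $u\geq0$ and $W(\theta,h,u)\geq e^{-\Phi}$. Then there are $h'$ and $u'\geq0$ with $2h\leq h'\leq\kappa/2$ and
$$W(\theta+h',h',u')\quad\geq\quad n^{-C}\,W(\theta,h,u).$$
\end{prop}
\begin{proof}
Write $\cE=\cE(h,u)$ and $W=W(\theta,h,u)$. The hypothesis gives $4\kappa u\leq\Phi$ and $\P_\theta(\cE)\geq e^{-\Phi}$. For $(A,y)\in\cE$ put $E(B)=y(A\sd B)$.

If $E(B)<-\Phi/\kappa$ for some word $B$, recentre at such a word. By (R1) and (R2), these pairs have measure at most $Ke^{-2\Phi}$, which is at most $\P_\theta(\cE)/2$ when $C$ is large. We discard them. To each remaining pair we now attach a new pair.

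\smallskip
\emph{Step 1: a cube.} For $Z_0\in\cC$ and $H>0$ let
$$\cK(Z_0,H)\ =\ \{B\in\cC:\ E(B)+H\,d(Z_0,B)\leq u\}.$$
We have $|\cK(A,h)|\geq K$, while $\cK(Z_0,H)\subseteq\{Z_0\}$ for large $H$. Let $H$ be the largest element of $\{h,2h,4h,\ldots\}$ such that $|\cK(Z_0,H)|\geq K$ for some $Z_0\in\cC$.

Both $E$ and $d(Z_0,\cdot)$ are affine functions on $\{0,1\}^n$. So Proposition~\ref{prop:cube} gives a cube of words $Z_x$ in $\cK(Z_0,H)$. Let $Z$ be a word of this cube with the least value of $E$, and let $Z^1,\ldots,Z^q$ be its neighbours in the cube. Put
$$D_l=Z\sd Z^l,\qquad b=u-E(Z).$$
On the cube, $E$ has values in $[u-b,u]$ and $d(Z_0,\cdot)$ has values in $[0,b/H]$. Hence $\delta\leq|D_1|\leq2b/H$. Moreover $b\leq u+\Phi/\kappa\leq2\Phi/\kappa=\kappa\delta/8$. Therefore
\begin{equation}\label{eq:ranges}
\eta\leq H\leq\kappa/4,\qquad\eta/2\leq b\leq2\Phi/\kappa.
\end{equation}

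By Lemma~\ref{lem:markov}, each $i\in[n]$ lies in at most $m^2$ of the sets $D_l$. The same lemma applies to $E$ and to $d(Z_0,\cdot)$, which have degree at most $m$ on the cube. Using
$$|D_l|\ =\ 2\,|D_l\cap(Z\sd Z_0)|+d(Z_0,Z^l)-d(Z_0,Z),$$
we obtain
\begin{equation}\label{eq:sums}
\sum_l\big(E(Z^l)-E(Z)\big)\leq m^2b,\qquad\sum_l|D_l|\leq3m^2b/H.
\end{equation}

\smallskip
\emph{Step 2: a new centre.} Recentre at $Z$ and put
$$h'=2H,\qquad\theta'=\theta+h',\qquad y'=y^*+h'.$$
By \eqref{eq:ranges}, $2h\leq h'\leq\kappa/2$. By \eqref{eq:rec},
\begin{equation}\label{eq:dens1}
\varphi_{\theta'}(y')\ =\ e^{2\theta(b-u)}\varphi_\theta(y)\ \geq\ e^{2\kappa b-4\kappa u}\varphi_\theta(y).
\end{equation}
Also $y'(Z\sd B)=E(B)-E(Z)+2H\,d(Z,B)$. So the maximality of $H$ gives
\begin{equation}\label{eq:few}
\nu(Z,y',b)\ =\ |\cK(Z,2H)|\ <\ K.
\end{equation}

The numbers $e_l=(y'+h')(D_l)=E(Z^l)-E(Z)+4H|D_l|$ are nonnegative. By \eqref{eq:sums} their sum is at most $13m^2b$, so at most $52m^2$ of them exceed $b/4$.

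Next let $v_l$ be the vector with entries $1/|D_l|$ on $D_l$ and zero elsewhere, and let $\bar v=\sum_lv_l$. The entries of $\bar v$ sum to $q$, and each $i$ lies in at most $m^2$ of the $D_l$. Hence $\sum_l\bar v(D_l)\leq m^2q$, and $\bar v(D_l)>2m^2$ for at most $q/2=68m^2$ indices.

We can therefore choose a set $J$ of $j=16m^2$ indices that have neither defect. Put $v=\sum_{l\in J}v_l$, and let $e$ be an integer power of $2$ in $[b/4,b/2]$. Then
\begin{equation}\label{eq:J}
(y'+h')(D_l)\leq e\quad\mbox{and}\quad v(D_l)\leq2m^2\qquad\mbox{for all }l\in J.
\end{equation}

\smallskip
\emph{Step 3: raising the costs of the neighbours.} For $\tau\geq0$ define
$$y_\tau=y'+\tau v,\qquad u_\tau=e+2m^2\tau,\qquad\nu_\tau=\nu(Z,y_\tau+h',u_\tau).$$
By \eqref{eq:J}, the words $Z^l$ with $l\in J$ are always among those counted by $\nu_\tau$. By \eqref{eq:few}, $\nu_0<K$.

Fix a multiple $\bar\tau$ of $\eta$ in $[\Phi/(4m^2\kappa),\,\Phi/(2m^2\kappa)]$. One exists for large $C$, because $\kappa\eta\leq3/2$. Let $\tau$ be the least multiple of $\eta$ in $[0,\bar\tau)$ with $\nu_{\tau+\eta}\geq K$, and put $\tau=\bar\tau$ if there is none. In both cases $\nu_\tau<K$. The new pair is $(Z,y_\tau)$. By \eqref{eq:few} and the monotonicity of $\nu$,
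\begin{equation}\label{eq:lands}
(Z,y_\tau)\in\cE(h',u_{\tau+\eta})\qquad\mbox{whenever }\tau<\bar\tau.
\end{equation}

Raising these costs increases the density. Indeed $\sum_iv_i=j$, and \eqref{eq:J} together with $|D_l|\geq\delta$ gives $\langle y',v\rangle\leq je/\delta$ and $\|v\|^2\leq2m^2j/\delta$. Since $e+m^2\tau\leq3\Phi/(2\kappa)\leq\kappa\delta/2$, we get
\begin{align*}
\log\frac{\varphi_{\theta'}(y_\tau)}{\varphi_{\theta'}(y')}&=\tau\theta'j-\tau\langle y',v\rangle-\frac{\tau^2}2\|v\|^2\\
&\geq j\tau\Big(\kappa-\frac{e+m^2\tau}\delta\Big)\ \geq\ 8m^2\kappa\tau.
\end{align*}
Combining this with \eqref{eq:dens1} and $b\geq2e$ yields
\begin{equation}\label{eq:dens2}
\varphi_{\theta'}(y_\tau)\quad\geq\quad e^{4\kappa(u_\tau-u)}\,\varphi_\theta(y).
\end{equation}

\smallskip
\emph{Step 4: counting.} Call $(H,e,\tau)$ the \emph{type} of $(A,y)$. By \eqref{eq:ranges}, and because $\kappa\leq3n$ and $\delta\leq n$, there are $n^{O(1)}$ types.

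On the set $\cA$ of pairs of one type, the map $(A,y)\mapsto(Z,y_\tau)$ is at most $K^{j+1}$-to-one. To see this, note that the type and $(Z,y_\tau)$ determine the fewer than $K$ words counted by $\nu_\tau$. The words $Z^l$ with $l\in J$ are among them, so there are at most $K^j$ possibilities for $v$. Each determines $y^*$, and then (R1) applies. If $\cA'$ is the image of $\cA$, then (R2) and \eqref{eq:dens2} give
\begin{equation}\label{eq:type}
e^{-4\kappa u}\,\P_\theta(\cA)\quad\leq\quad K^{j+1}e^{-4\kappa u_\tau}\,\P_{\theta'}(\cA').
\end{equation}

The left-hand sides, summed over all types, are at least $W/2$. If $\tau=\bar\tau$ then $4\kappa u_\tau\geq2\Phi$. So such types contribute at most $n^{O(1)}e^{-2\Phi}$, which is at most $W/4$ for large $C$. Hence for some type with $\tau<\bar\tau$ the left-hand side of \eqref{eq:type} is at least $n^{-O(1)}W$. Put $u'=u_{\tau+\eta}$. Then $4\kappa(u'-u_\tau)\leq12m^2$, and $\cA'\subseteq\cE(h',u')$ by \eqref{eq:lands}. Thus $W(\theta',h',u')\geq n^{-O(1)}W$.
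\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moore}]
Let $C'$ be a large constant and define $\theta_0$ by $\theta_0^2\delta=16C'\log^2n$. Suppose that
\begin{equation}\label{eq:contra}
\log N\quad\geq\quad4\theta_0^2\Delta+\log K+4.
\end{equation}
Lemma~\ref{lem:start} gives $\kappa\in[\theta_0,3n]$ with $W(\kappa,\eta,2/n)\geq e^{-24}/(8n^3)$. For this $\kappa$ we have $\Phi\geq C'\log^2n$.

Starting from $(\kappa,\eta,2/n)$, apply Proposition~\ref{prop:descent} $\lceil\log_2(2n^3)\rceil$ times. Its hypotheses hold each time. The successive values $h'$ at least double and never exceed $\kappa/2$, so their sum is at most $\kappa$ and $\theta\leq2\kappa$. Also $W$ never drops below $n^{-O(\log n)}$, which is at least $e^{-\Phi}$ if $C'$ is large. At the end $h\geq2n^3\eta=2n>\kappa/2$, a contradiction.

So \eqref{eq:contra} fails, and $\log N<64C'(\Delta/\delta)\log^2n+\log K+4$. Since $\Delta\geq\delta$, the theorem follows.
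\end{proof}

\section{Tree models and determinantal models}\label{sec:models}

We work over an algebraically closed field. To verify degeneracy it is enough to count parameters. Suppose that, for every $s$, all minors on $s$ variables of the tensors in some class lie in a variety whose dimension is bounded by a polynomial in $s$. This dimension is eventually less than $2^s$. So all these tensors, and all their limits, are $m$-degenerate for one $m$. By Remark~\ref{rem:sum}, so are linear combinations of boundedly many of them, for a larger $m$.

\subsection{Tree models}
Consider a Markov random field on any tree, with at most $r$ states at each hidden node and with binary observed leaves. This includes hidden Markov processes with $r$ states. It also includes latent class models, whose closure is the $r$-th secant variety of $(\P^1)^n$.

A node of high valency can be split into copies of itself, so we may assume that all valencies are at most three. To form a minor on $s$ leaves, contract the other leaves, prune the branches that lead to them, and suppress the nodes of valency two. The result is a tensor network on one of finitely many trees with $s$ leaves. It has fewer than $s$ inner nodes, each carrying at most $r^3$ parameters, and $2r$ parameters at each leaf. The count above therefore applies.

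Hence a single statistic $Y$, depending only on $n$ and $r$, separates all these distributions and their limits. The tree need not be known, and the transition matrices may be singular. An observed variable with more than two values can be replaced by the indicators of its values, which are its children in a larger tree.

\subsection{Determinantal models}

\begin{prop}
For every $r$ there is $m$ with the following property. Let $A_0,\ldots,A_n$ be square matrices of any size, with $\operatorname{rank}A_i\leq r$ for $i\geq1$, and suppose that $R=\det(A_0+\sum_it_iA_i)$ is nonzero. Then every multilinear factor $F$ of $R$ is $m$-degenerate.
\end{prop}
\begin{proof}
Let $|S|=s$, and give values to the variables outside $S$. Then $R$ becomes $\det(A+\sum_{i\in S}t_iA_i)$ for some matrix $A$. If $A$ is invertible, factoring each $A_i$ through a space of dimension $r$ rewrites this as $\det A\cdot\det(I+TB)$. Here $B$ is an $rs\times rs$ matrix and $T$ is diagonal, with each $t_i$ repeated $r$ times. By density, all these restrictions of $R$ lie in a variety of dimension at most $r^2s^2+1$.

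For general values the restriction of $R$ is nonzero, and the minor of $F$ divides it. A nonzero polynomial has finitely many divisors up to scalars. So $\td_F(S)\leq r^2s^2+2$, which is less than $2^s$ for large $s$.
\end{proof}

The case $r=1$ contains the generating polynomials of determinantal point processes. The case $r=2$ contains the Pfaffians of alternating pencils with coefficients of rank two. Theorem~\ref{th:hit} gives one hitting set for all the factors in the proposition, for their bounded sums and for their limits, whatever the size of the matrices. Theorem~\ref{th:stat} likewise covers mixtures of boundedly many determinantal processes and tree models, together with their tilts and marginals.

\begin{exmp}
Split $[n]$ into blocks $B_{l,a}$ of equal size, with $l\leq s$ and $a\leq J$, and let $F=\prod_l\sum_at^{B_{l,a}}$. This is a read-once formula, and hence a determinant with coefficients of rank one. Its support has $J^s$ words, and $\Delta/\delta=s$. Taking $J=\sqrt n$ shows that Theorem~\ref{th:moore} is sharp up to one factor of $\log n$.
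\end{exmp}

\begin{rem}
Our results concern exact identifiability. We claim neither numerical stability nor an efficient way to recover $P$ from the law of $Y$, and Lemma~\ref{lem:erdos} makes the constants $C_m$ very large. We do not know whether the quasi-polynomial bounds can be made polynomial. Multilinearity is used essentially in Section~\ref{sec:moore}, where Hamming distance must be an affine function of the exponents.
\end{rem}

\end{document}
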